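\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fl}{\operatorname{Fl}}

\begin{document}

\title[Quantization of geometric $r$-matrices]{A closed formula for the quantization of\\ geometric classical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Gra\~na proved that every vector field $r$ on $X\times X$ satisfying the classical Yang--Baxter equation is the first-order term of a formal diffeomorphism satisfying the quantum Yang--Baxter equation. We show that one can take
\[
R=e^{\hbar v_2}\,e^{\hbar(r+v_1-v_2)}\,e^{-\hbar v_1},
\]
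where $v$ is the second component of $r$ restricted to the diagonal. The proof is short and self-contained: the classical equation makes three explicit vector fields on $X^3$ commute, and the commutation of their exponentials gives the quantum equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth affine variety over $\mathbb C$. More generally, we allow $X=\operatorname{Spec}A$ for any commutative algebra $A$ over a field $\Bbbk$ of characteristic zero, so that $\Oo(X^n)=A^{\otimes n}$. A \emph{vector field} on $X^n$ is a $\Bbbk$-derivation of $\Oo(X^n)$. A \emph{formal diffeomorphism} of $X^n$ is a $\Bbbk[[\hbar]]$-algebra endomorphism of $\Oo(X^n)[[\hbar]]$ that is the identity modulo $\hbar$. It is automatically invertible. An example is $e^{\hbar\xi}$, for any vector field $\xi$. Products always mean compositions of operators on functions.

A \emph{geometric classical $r$-matrix} is a vector field $r$ on $X^2$ such that
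\begin{equation}\label{cybe}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\end{equation}
on $X^3$. A \emph{geometric quantization} of $r$ is a formal diffeomorphism $R=1+\hbar r+O(\hbar^2)$ of $X^2$ such that
\begin{equation}\label{qybe}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}

Write $r(x,y)=\bigl(a(x,y),\,b(x,y)\bigr)$, where $a(x,y)$ is tangent to $X$ at $x$ and $b(x,y)$ is tangent to $X$ at $y$. Then
\[
v(x)=b(x,x)
\]
is a vector field on $X$. Let $v_1$ and $v_2$ denote $v$ acting on the first and second factor of $X^2$.

\begin{theorem}\label{main}
Every geometric classical $r$-matrix $r$ has a geometric quantization, namely
\begin{equation}\label{formula}
R=e^{\hbar v_2}\,e^{\hbar(r+v_1-v_2)}\,e^{-\hbar v_1}.
\end{equation}
If $r$ is unitary, that is $r_{21}=-r$, then $R_{21}R=1$.
\end{theorem}

\subsection*{Previous results}
Etingof and Kazhdan \cite{EK} proved that every classical $r$-matrix can be quantized, but their theorem does not say that the quantization of a geometric $r$ is geometric. For smooth complex affine $X$, the existence of a geometric quantization was proved by Etingof and Soloviev \cite{ES} for unitary $r$, using \cite{ESS}, and by Etingof and Gra\~na \cite[Theorem 1.1]{EG} for all $r$.

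The proof in \cite{EG} is the only earlier proof of the general case that I know. It attaches to $r$ a ``classical bijective cocycle $7$-tuple'', which includes two Lie algebras, an action of one on the other, an action of their semidirect product on $X$, a bijective $1$-cocycle and an equivariant map. The axioms are verified by a series of tensor computations. The tuple is then exponentiated to formal groups, and \eqref{qybe} is obtained from a theorem of Soloviev \cite{S}. Closely related integration results have since been developed for post-Lie algebras and post-groups \cite{BGST}. They start from the Lie-algebraic structure rather than from a vector field on $X^2$.

\subsection*{What is new}
The existence statement is due to Etingof and Gra\~na. The closed formula \eqref{formula} and its proof are, to my knowledge, new, also in the unitary case. The proof occupies Section~\ref{sec:proof}. It constructs no auxiliary Lie algebra, group or cocycle, and it quotes no result about either Yang--Baxter equation. It needs no smoothness or finiteness assumption on $X$. Unlike the construction in \cite{EG}, it also never expands $r$ as a finite sum of tensors. It therefore applies to $C^\infty$ vector fields, and on a closed manifold it gives an actual diffeomorphism satisfying \eqref{qybe} for every real value of $\hbar$ (Proposition~\ref{smooth}).

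Two of the ideas used are well known. The first is that \eqref{cybe} expresses the commutativity of the Gaudin Hamiltonians. The second is to treat the set-theoretic Yang--Baxter equation as a consistency condition on a cube \cite{ABS}, with $R$ written ``sideways'' as in \eqref{sideways} below; compare \cite{ESS} and Rump's cycle sets \cite{Ru}. Our maps $J_w$ are relatives of the triangular changes of variables in \cite{ESS,LYZ,S}. The observation that joins these ideas is Lemma~\ref{commute}: the Gaudin Hamiltonians still commute after the $i$-th component of the $i$-th one is replaced by $v$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The operator \eqref{formula} is a product of formal diffeomorphisms, and its first-order term is $v_2+(r+v_1-v_2)-v_1=r$. If $r_{21}=-r$, then
\[
R_{21}=e^{\hbar v_1}e^{-\hbar(r+v_1-v_2)}e^{-\hbar v_2}=R^{-1}.
\]
It remains to prove \eqref{qybe}.

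\subsection*{Notation}
We write $(x,y,z)$ for $(x_1,x_2,x_3)$, and $f_j$ for the function $f(x_j)$, where $f\in\Oo(X)$. Since $\Oo(X^n)=\Oo(X)^{\otimes n}$, a vector field or formal diffeomorphism $\xi$ of $X^n$ is determined by its $n$ \emph{components} $f\mapsto\xi f_j$, and these can be prescribed independently. To say that a vector field $\xi$ has $j$-th component $a(x_j,x_i)$, respectively $b(x_i,x_j)$, means that $\xi f_j=(rf_1)(x_j,x_i)$, respectively $\xi f_j=(rf_2)(x_i,x_j)$. This makes sense for any $A$, and also for $i=j$.

A map $\pi\colon X^m\to X^n$ \emph{relates} a vector field $\xi$ on $X^m$ to a vector field $\eta$ on $X^n$ if $\xi\pi^*=\pi^*\eta$. It suffices to check this on the functions $f_j$. Such intertwining relations pass to commutators and to exponentials.

\subsection*{Step 1. Commuting vector fields}
Define vector fields on $X^2$ by
\[
P=\bigl(b(x,x),\ b(x,y)\bigr),\qquad Q=\bigl(-a(x,y),\ b(y,y)\bigr),
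\]
and on $X^3$ by
\[
\begin{array}{l@{\;=\;\bigl(\,}r@{,\quad}r@{,\quad}r@{\,\bigr)}l}
D_1& b(x,x)& b(x,y)& b(x,z)&,\\[3pt]
D_2& -a(x,y)& b(y,y)& b(y,z)&,\\[3pt]
D_3& -a(x,z)& -a(y,z)& b(z,z)&.
\end{array}
\]
Three facts can be read off from this array.
\begin{enumerate}
\item[(a)] For $i<j$, the projection $(x_1,x_2,x_3)\mapsto(x_i,x_j)$ relates $D_i$ to $P$ and $D_j$ to $Q$.
\item[(b)] The map $\delta(x,y)=(x,x,y)$ relates $P$ to $D_1$ and $Q$ to $D_3$.
\item[(c)] The map $\epsilon(x,y)=(x,y,y)$ relates $P$ to $D_1$ and $Q$ to $D_2$.
\end{enumerate}

\begin{lemma}\label{commute}
We have $[P,Q]=0$, and $[D_i,D_j]=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Consider the Gaudin Hamiltonians
\[
K_1=r_{12}+r_{13},\qquad K_2=r_{23}-r_{12},\qquad K_3=-r_{13}-r_{23}.
\]
Their sum is zero, and $[K_1,K_2]$ is the left side of \eqref{cybe}. So they commute pairwise.

The fields $D_i$ and $K_i$ differ only in the $i$-th component, so they agree on functions that do not depend on $x_i$. Let $\{i,j,k\}=\{1,2,3\}$. Then $D_jf_k=K_jf_k$, and this function depends only on $x_j$ and $x_k$. Hence $D_iD_jf_k=K_iK_jf_k$, and therefore
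\begin{equation}\label{offdiag}
[D_i,D_j]f_k=[K_i,K_j]f_k=0.
\end{equation}
Since $\delta^*f_2=f_1$ and $\epsilon^*f_3=f_2$, facts (b) and (c) now give
\[
[P,Q]f_1=\delta^*[D_1,D_3]f_2=0,\qquad [P,Q]f_2=\epsilon^*[D_1,D_2]f_3=0.
\]
Thus $[P,Q]=0$. By (a), it follows that $[D_i,D_j]$ kills $f_i$ and $f_j$. Together with \eqref{offdiag}, this gives $[D_i,D_j]=0$.
\end{proof}

\subsection*{Step 2. Exponentiation}
Since $P$ and $Q$ commute and $P-Q=r+v_1-v_2$, formula \eqref{formula} says that
\begin{equation}\label{URV}
UR=V,\qquad\text{where}\quad U=e^{\hbar Q}e^{-\hbar v_2},\quad V=e^{\hbar P}e^{-\hbar v_1}.
\end{equation}
On functions of $y$ alone $Q$ acts as $v_2$, and on functions of $x$ alone $P$ acts as $v_1$. Hence
\[
Uf_1=e^{\hbar Q}f_1,\quad Uf_2=f_2,\qquad Vf_1=f_1,\quad Vf_2=e^{\hbar P}f_2.
\]
Put $T_i=e^{\hbar D_i}$. By Lemma~\ref{commute}, the formal diffeomorphisms $T_1,T_2,T_3$ commute. By (a), for $i<j$ we have
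\begin{equation}\label{UV}
U_{ij}f_i=T_jf_i,\quad U_{ij}f_j=f_j,\qquad V_{ij}f_i=f_i,\quad V_{ij}f_j=T_if_j.
\end{equation}

\subsection*{Step 3. The Yang--Baxter equation}
For each ordering $w$ of the letters $1,2,3$, define a formal diffeomorphism $J_w$ of $X^3$ by its components:
\[
J_wf_m=\Bigl(\ \prod_{l\text{ to the right of }m\text{ in }w}T_l\Bigr)f_m\qquad(m=1,2,3).
\]
For example, $J_{123}$ sends $f_1,\ f_2,\ f_3$ to $T_2T_3f_1,\ T_3f_2,\ f_3$.

\begin{lemma}\label{swap}
Let $i<j$, and let $w'$ be obtained from $w$ by replacing adjacent letters $ij$ with $ji$. Then $J_{w'}=J_wR_{ij}$.
\end{lemma}

\begin{proof}
Let $k$ be the third letter. The two sides agree on $f_k$, because $R_{ij}f_k=f_k$ and the set of letters to the right of $k$ is the same in $w$ and $w'$.

Put $S=1$ if $k$ comes first, and $S=T_k$ if $k$ comes last. By \eqref{UV}, the equalities
\[
J_w=SU_{ij},\qquad J_{w'}=SV_{ij}
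\]
hold on all $f_i$ and $f_j$. Hence they hold on the algebra $B\cong\Oo(X^2)[[\hbar]]$ of functions of $x_i$ and $x_j$. Since $R_{ij}$ preserves $B$, equation \eqref{URV} gives
\[
J_wR_{ij}=SU_{ij}R_{ij}=SV_{ij}=J_{w'}\qquad\text{on }B.
\]
So the two sides also agree on $f_i$ and $f_j$.
\end{proof}

Apply Lemma~\ref{swap} along the two chains
\[
123\to213\to231\to321\qquad\text{and}\qquad 123\to132\to312\to321.
\]
This gives
\[
J_{123}\,R_{12}R_{13}R_{23}=J_{321}=J_{123}\,R_{23}R_{13}R_{12}.
\]
Cancelling the invertible operator $J_{123}$ yields \eqref{qybe}. Theorem~\ref{main} is proved. \qed

\section{Examples and a non-formal version}

Nothing in this section is needed for Theorem~\ref{main}. Let $\varphi$ be the time-$\hbar$ flow of $v$. The time-$\hbar$ flows of $P$ and $Q$ have the form
\begin{equation}\label{flows}
(x,y)\mapsto(\varphi x,\ \tau_xy)\qquad\text{and}\qquad(x,y)\mapsto(\sigma_yx,\ \varphi y).
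\end{equation}
So $U$ and $V$ are the pullbacks by $(x,y)\mapsto(\sigma_yx,y)$ and $(x,y)\mapsto(x,\tau_xy)$. If we write $R$ as the pullback by a map $\mathcal R$ on points, then \eqref{URV} reads
\begin{equation}\label{sideways}
\mathcal R(\sigma_yx,\ y)=(x,\ \tau_xy).
\end{equation}

\begin{example}
Let $X$ be a finite-dimensional associative algebra, let $c\in X$, and let $r=(xcy,\,-ycx)$. Then $P=(-xcx,\,-ycx)$ and $Q=(-xcy,\,-ycy)$, so $\tau_xy=y(1+\hbar cx)^{-1}$ and $\sigma_yx=x(1+\hbar cy)^{-1}$. By \eqref{sideways},
\[
\mathcal R(x,y)=\bigl(x(1+\hbar cy),\ y(1+\hbar cx+\hbar^2cxcy)^{-1}\bigr).
\]
This is the solution in \cite[Example 4]{ES}.
\end{example}

\begin{example}
If $b(x,x)=0$, then Theorem~\ref{main} says that $e^{\hbar r}$ itself satisfies \eqref{qybe}. For instance, let $X$ be a finite-dimensional nonabelian Lie algebra. Then $r=(0,[x,y])$ is a non-unitary solution of \eqref{cybe}, and we obtain the familiar rack solution $\mathcal R(x,y)=(x,\,e^{\hbar\operatorname{ad}x}y)$.
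\end{example}

Write $\Fl^\xi_t$ for the time-$t$ flow of a smooth vector field $\xi$.

\begin{proposition}\label{smooth}
Let $X$ be a $C^\infty$ manifold and let $r$ be a smooth vector field on $X^2$ satisfying \eqref{cybe}. Assume that $P$ and $Q$ are complete, as is automatic if $X$ is closed. Then for every $t\in\mathbb R$ the diffeomorphism
\[
\mathcal R_t=\Fl^{v_1}_{-t}\circ\Fl^{\,r+v_1-v_2}_{t}\circ\Fl^{v_2}_{t}
\]
is defined on all of $X^2$ and satisfies \eqref{qybe}. Moreover $\mathcal R_0=\id$ and $\frac{d}{dt}\mathcal R_t\big|_{t=0}=r$.
\end{proposition}

\begin{proof}
Smooth vector fields on $X^n$, and smooth maps into $X^n$, are again determined by their components. So Step~1 holds word for word with $f\in C^\infty(X)$. The field $v$ is complete because it is a projection of $P$. The field $P-Q$ is complete because $P$ and $Q$ are complete and commute. By (a) the fields $D_1,D_2,D_3$ are complete: in the notation \eqref{flows} with $\hbar=t$, their time-$t$ flows send $(x,y,z)$ to
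\[
(\varphi x,\ \tau_xy,\ \tau_xz),\qquad(\sigma_yx,\ \varphi y,\ \tau_yz),\qquad(\sigma_zx,\ \sigma_zy,\ \varphi z).
\]
These flows commute by Lemma~\ref{commute}. Steps~2 and~3 now apply with $e^{\hbar\xi}$ read as the pullback by $\Fl^\xi_t$, and with $B$ the algebra of smooth functions of $x_i$ and $x_j$.

Only the invertibility of $J_{123}$ needs a new reason. The map $u(x,y)=(\sigma_yx,y)$ is the diffeomorphism $\Fl^{v_2}_{-t}\circ\Fl^Q_t$, and $J_{123}$ is the pullback by
\[
(x,y,z)\mapsto(\sigma_{\sigma_zy}\,\sigma_zx,\ \sigma_zy,\ z),
\]
which is the diffeomorphism $u_{12}\circ u_{13}\circ u_{23}$. Thus $\mathcal R_t^*$ satisfies \eqref{qybe}. So does $\mathcal R_t$, since \eqref{qybe} is unchanged when the order of composition is reversed. The last assertion is immediate from the formula.
\end{proof}

\end{document}
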